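\documentclass[preprint,aps,12pt]{revtex4-2}
\usepackage{amsmath,amssymb}
\begin{document}

\title{The Separation of Spin Mixing from Hot Electron Spin Polarization in a Spin-Valve Transistor at Finite Temperatures}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The decrease of the magnetocurrent with temperature in a spin-valve transistor has been attributed both to spin mixing and to a loss of hot electron spin polarization. We determine what the collector currents can establish about these two mechanisms, allowing arbitrary distributions of energy, direction and attenuation length and assuming no temperature law. With two or three ferromagnetic layers the currents can always be reproduced without any spin flip. With four layers this is possible if and only if six linear inequalities hold. For electrons which cross the layers in order, the eight currents of a four-layer base give in closed form the exact range of the spin flip probability, of the polarization, and of their shares in the temperature dependence. The range of the flip probability shrinks exponentially with the layer thickness. A lower bound on the flipped current remains valid for asymmetric and deflecting spin flips.
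\end{abstract}

\maketitle

\section{Introduction}

A ferromagnetic film a few nanometers thick is an efficient spin filter for electrons above the Fermi level. The spin-valve transistor (SVT) \cite{valve} places two such films in a metallic base between two Schottky barriers. Electrons cross the base with an energy of about 1 eV, and minority spin electrons are attenuated more strongly than majority spin electrons \cite{Pappas,Mills}. The collector current $I^P$ for parallel magnetic moments therefore exceeds the current $I^{AP}$ for anti-parallel moments, and the magnetocurrent $(I^P-I^{AP})/I^{AP}$ can be very large.

Jansen {\it et al.} \cite{finite} found that the magnetocurrent falls with increasing temperature, and ascribed this to spin mixing by thermal spin waves. Hong and Anil Kumar noted that a temperature dependent hot electron spin polarization $P_H(T)$ has a qualitatively similar effect, and asked which mechanism is more important \cite{phenom}. In Ref.~\cite{source} they inserted trial forms for $P_H(T)$ and for the spin flip probability $P(T)$ into a two-channel model. They found that mixing changes the parallel current by roughly 10\%, and suggested that $P_H(T)$ supplies most of the temperature dependence.

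Later work made the description of the base more detailed. Vlutters {\it et al.} treated it with the Boltzmann equation \cite{Boltz}, and extracted interface, volume and thermal attenuation from the thickness and temperature dependence of the currents \cite{Vlutters,review}. Spin filters have also been made to calibrate themselves. Cacho {\it et al.} \cite{Cacho} obtained the polarization of a free electron beam from its transmission through a ferromagnetic bilayer. In neutron physics one uses nearly opaque filters \cite{Zimmer}, or two path lengths in one filter \cite{Masalovich}. The difficulty in an SVT is that the collected electrons differ in energy, direction and path length, with a distribution which is not known. A poorly filtered group of electrons leaks through the anti-parallel state just as flipped electrons do. To our knowledge, the range of flip probabilities which the currents allow in this situation has not been determined.

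In this work we determine that range. We first show that the question of Ref.~\cite{source} cannot be settled from the currents of a base with two or three ferromagnetic layers, unless more is assumed about the layers. We then solve the problem for four layers. The main results are the criterion (\ref{crit}) for the absence of spin mixing and the exact ranges (\ref{range}), (\ref{ratio}) and (\ref{Drange}). They involve only the currents of one sample, and need no reference sample or known filter efficiency.

Some of our tools have precedents in probability theory. The elementary current patterns used below are special divide and color processes, whose representation is known to be non-unique already on three sites \cite{Steif}. Describing a family of mixtures by linear inequalities is the method of correlation polytopes \cite{Pitowsky}. The inversion formula (\ref{tetrad}) for identical electrons is an instance of the four-point relations for trees with hidden binary variables \cite{Pearl}. The derivations below do not rely on results from these papers.

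\section{Model}

We consider a base with up to four ferromagnetic layers separated by normal metal. The moments are collinear, and $s_i=\pm1$ gives the direction in layer $i$. The emitter and the collector do not distinguish the two spins. A group of electrons with spin populations $N_\pm$ is described by the column $(N_++N_-,\,N_+-N_-)$, whose components we label 0 and 1.

Suppose that a passage through layer $i$ transmits fractions $\gamma_M\ge\gamma_m$ of the majority and minority spin electrons. It multiplies the column by $(\gamma_M+\gamma_m)/2$ and by the matrix $F(ps_i)$ below. A spin flip with probability $P\le1/2$ multiplies it by $S(\mu)$. Here
\begin{equation}
F(x)=\begin{pmatrix}1&x\\x&1\end{pmatrix},\quad
S(\mu)=\begin{pmatrix}1&0\\0&\mu\end{pmatrix},\quad
p=\frac{\gamma_M-\gamma_m}{\gamma_M+\gamma_m},\quad \mu=1-2P .
\end{equation}
The number $p$ is the hot electron spin polarization $P_H$ of Ref.~\cite{source}. For two equal layers, the $00$ element of $F(ps_2)S(\mu)F(ps_1)$ gives
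\begin{equation}
I^{P},\,I^{AP}\ \propto\ 1\pm(1-2P)P_H^2 .
\label{two}
\end{equation}
These are Eqs.~(6) and (7) of Ref.~\cite{source} after simplification.

We now let the electrons differ from one another. A {\it history} $\lambda$ specifies the energy, position and direction at injection, and all later deflections, reflections and energy losses. Along a history the electron meets a sequence of filters $F(ps_i)$ and flips $S(\mu)$. Each has its own $p$ or $\mu$ in $[0,1]$, and a layer may be visited many times. If $M_\lambda(s)$ is the ordered product of these matrices, the collector current in the state $s=(s_1,\dots,s_4)$ is
\begin{equation}
I(s)=\int d\nu(\lambda)\,[M_\lambda(s)]_{00}.
\label{model}
\end{equation}
The nonnegative weight $d\nu$ does not depend on $s$. It contains the source distribution, all scalar attenuation factors and the acceptance of the collector. The weights and all the $p$ and $\mu$ may depend on temperature in any way. Continuous attenuation and mixing are limits of such products, and the relations below pass to the limit.

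As in Ref.~\cite{source}, this model assumes that the two directions of a flip are equally likely, and that neither the spin nor its flips alter the motion of a surviving electron. We relax these assumptions at the end of Sec.~III. We call a model {\it flip-free} if every $\mu$ equals 1. An absent layer is represented by $p=0$.

Each off-diagonal element of an $F$ exchanges the labels 0 and 1. Hence $[M_\lambda]_{00}$ is a sum of products of an even number of the $s_i$, with nonnegative coefficients. It follows that $I(s)=I(-s)$ and
\begin{equation}
I(s)=\bar I\Big[1+\sum_{i<j}A_{ij}s_is_j+Q\,s_1s_2s_3s_4\Big],\qquad A_{ij}\ge0,\quad Q\ge0 .
\label{expand}
\end{equation}
The quantities $\bar I$, $\bar IA_{ij}$ and $\bar IQ$ are the averages of $I$, $s_is_jI$ and $s_1s_2s_3s_4I$ over the magnetic states. They are obtained directly from the eight distinct currents.

We call a model {\it forward} if no collected electron returns to a layer which it has left. In a forward model, flips inside the layers can be moved exactly to the spacers. To see this, take $s_i=1$; the other sign follows by conjugation with ${\rm diag}(1,-1)$. For $p',p''>0$ write
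\begin{equation}
F(p')S(\mu)F(p'')=
\begin{pmatrix}1+p'p''\mu&p''+p'\mu\\p'+p''\mu&p'p''+\mu\end{pmatrix}
\equiv\begin{pmatrix}a&b\\c&d\end{pmatrix}.
\end{equation}
This matrix equals $a\,S(\mu_{\rm out})F(p)S(\mu_{\rm in})$, where
\begin{equation}
p^2=\frac{bc}{ad},\qquad \mu_{\rm in}^2=\frac{bd}{ac},\qquad \mu_{\rm out}^2=\frac{cd}{ab}.
\label{lump}
\end{equation}
All three numbers are at most 1, because
\begin{gather*}
ad-bc=\mu(1-p'^2)(1-p''^2),\\
ac-bd=p'(1-p''^2)(1-\mu^2),\qquad ab-cd=p''(1-p'^2)(1-\mu^2).
\end{gather*}
By induction, a layer with any depth profile of filtering and mixing acts as one filter between two flips, up to a factor which we absorb in $d\nu$.

For example, consider a uniform layer with attenuation lengths $l_M>l_m$, flip rate $\rho$ per unit length, and path length $w$. Put $\kappa=1/l_m-1/l_M$ and $\Lambda=(\rho^2+\kappa^2/4)^{1/2}$. Up to a scalar, its matrix is the exponential of $w\left(\begin{smallmatrix}\rho&\kappa/2\\\kappa/2&-\rho\end{smallmatrix}\right)$. Thus $a,d=\cosh\Lambda w\pm(\rho/\Lambda)\sinh\Lambda w$ and $b=c=(\kappa/2\Lambda)\sinh\Lambda w$, and Eq.~(\ref{lump}) gives
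\begin{equation}
1-p^2=\frac{1}{1+(\kappa/2\Lambda)^2\sinh^2\Lambda w},\qquad
\mu_{\rm in}\mu_{\rm out}\to\frac{\Lambda-\rho}{\Lambda+\rho}\quad(w\to\infty).
\label{bulk}
\end{equation}
The polarization $p$ tends to 1 exponentially, however strong the mixing is.

A forward history is therefore described by four polarizations $p_1,\dots,p_4$ and three mixing factors $\mu_1,\mu_2,\mu_3$. Each $\mu_i$ includes a spacer and the contributions of the two adjoining layers. Our interest is in the central factor $\mu\equiv\mu_2=1-2P$. We put $z_1=p_1\mu_1$, $z_2=p_2$, $z_3=p_3$ and $z_4=p_4\mu_3$. Multiplying the matrices, we obtain
\begin{equation}
I(s)=\bar I\,\big\langle(1+z_1z_2s_1s_2)(1+z_3z_4s_3s_4)+\mu\,(z_1s_1+z_2s_2)(z_3s_3+z_4s_4)\big\rangle ,
\label{forward}
\end{equation}
where $\langle\cdots\rangle$ is the average with weight $d\nu/\bar I$. We call $ij$ a {\it cross pair} if $i\in\{1,2\}$ and $j\in\{3,4\}$. Then
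\begin{equation}
\begin{gathered}
A_{12}=\langle z_1z_2\rangle,\qquad A_{34}=\langle z_3z_4\rangle,\qquad Q=\langle z_1z_2z_3z_4\rangle,\\
A_{ij}=\langle\mu z_iz_j\rangle\quad\text{for cross pairs.}
\end{gathered}
\label{coeff}
\end{equation}

\section{Results and Discussions}

We begin with the usual two-layer base. Equation (\ref{two}) contains the two mechanisms only through the product $(1-2P)P_H^2$. The flip-free law $P_H=P_0[1-(T/T_c)^{3/2}]$ of Ref.~\cite{source} therefore gives exactly the same currents as a constant polarization $P_0$ with
\begin{equation}
P(T)=(T/T_c)^{3/2}-\tfrac12(T/T_c)^3 .
\label{mimic}
\end{equation}
The leading term is the spin wave law assumed there for mixing. For $T_c=650$ K, Eq.~(\ref{mimic}) gives $P=0.26$ at 300 K. The measure of mixing used in Ref.~\cite{source} is the relative reduction of the parallel current, which equals $R=2PP_H^2/(1+P_H^2)$. This is small whenever $P_H$ is small, even at $P=1/2$, where mixing removes the whole magnetocurrent.

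Varying the thicknesses does not by itself remove the ambiguity. For two unequal layers with mixing in the spacer, the currents are proportional to
\[
(\gamma_{M1}+\gamma_{m1})(\gamma_{M2}+\gamma_{m2})\pm\mu(\gamma_{M1}-\gamma_{m1})(\gamma_{M2}-\gamma_{m2}).
\]
This is $\mu$ times the flip-free expression plus $(1-\mu)$ times the first product. That product is a sum of four exponentials in the thicknesses. Each is the current of a flip-free history whose attenuation lengths do not depend on spin. One flip-free model thus fits all thicknesses at once.

We now find all sets of currents which a flip-free model can produce. {\it A nonzero set of currents $I(s)=I(-s)\ge0$ is produced by a flip-free model if and only if}
\begin{equation}
A_{ij}\ge Q\ge0\qquad\text{\it for all six pairs } ij .
\label{crit}
\end{equation}

Necessity is immediate. The matrices $F$ commute, and all visits to one layer combine into a single filter by $F(x)F(y)=(1+xy)F\big((x+y)/(1+xy)\big)$. A flip-free model therefore has $A_{ij}=\langle p_ip_j\rangle\ge\langle p_1p_2p_3p_4\rangle=Q\ge0$.

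For sufficiency we construct the model. Given a set $B$ of layers, the flip-free history with $p_i=1$ in $B$ and $p_i=0$ elsewhere has the current
\begin{equation}
E_B(s)=\tfrac12\Big[\prod_{i\in B}(1+s_i)+\prod_{i\in B}(1-s_i)\Big].
\end{equation}
It has mean 1. Its coefficient of $s_is_j$ is 1 if $i,j\in B$ and 0 otherwise, and only $E_{1234}$ contains $s_1s_2s_3s_4$. Put $a_{ij}=A_{ij}-Q\ge0$ and
\begin{equation}
G(s)=I(s)/\bar I-QE_{1234}(s)=1-Q+\sum_{i<j}a_{ij}s_is_j .
\end{equation}
Since $E_{1234}$ vanishes unless all moments are aligned, $G(s)\ge0$ in every other state.

Let $\hat l$ denote the three layers other than $l$, and let $\{k,l\}$ be the complement of $\{i,j\}$. For any numbers $t_1,\dots,t_4$, comparison of coefficients gives
\begin{equation}
\begin{gathered}
G=u+\sum_l t_lE_{\hat l}+\sum_{i<j}(a_{ij}-t_k-t_l)E_{ij},\\
u=1-Q-\sum_{i<j}a_{ij}+2\sum_lt_l .
\end{gathered}
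\label{decomp}
\end{equation}
We choose the $t_l$ to maximize $\sum_lt_l$ subject to $t_l\ge0$ and $t_k+t_l\le a_{ij}$. The allowed set is compact and contains 0, so a maximum exists. It remains to show that $u\ge0$.

Call the pair $\{k,l\}$ tight if $t_k+t_l=a_{ij}$. Every index belongs to a tight pair, since otherwise its $t$ could be increased. There are two cases.

(i) Two disjoint pairs $\{i,j\}$ and $\{k,l\}$ are tight. Then the sum of the four $t$ is $a_{ij}+a_{kl}$. Hence $u=G(s)$ in the state with $s_i=s_j=-s_k=-s_l$, and $u\ge0$.

(ii) No two tight pairs are disjoint. Since they cover all four indices, they are exactly $\{l,i\}$, $\{l,j\}$ and $\{l,k\}$ for some $l$. If $t_l>0$, we could lower $t_l$ by a small $\epsilon$ and raise the other three by $\epsilon$. This respects all constraints and increases the sum, so we must have $t_l=0$. The sum is then $a_{jk}+a_{ik}+a_{ij}$. Hence $u=G(s)$ in the state with only layer $l$ reversed, and again $u\ge0$.

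All weights in Eq.~(\ref{decomp}) are thus nonnegative, which proves (\ref{crit}). The model has at most twelve histories, all of them forward. An ideal filter halves the mean current, so the construction needs an injected current of at most $16\bar I$. This is no restriction at the transfer ratios of an SVT.

If one of the four layers is absent, then $Q=0$, and (\ref{crit}) follows from Eq.~(\ref{expand}). Patterns which filter in the absent layer get zero weight, because they would contribute to a vanishing $A_{ij}$. We conclude that {\it with two or three layers, the currents of every model (\ref{model}) are also those of a flip-free model.} This holds at each temperature, and includes multiple reflections and flips inside the layers.

With four layers the criterion can fail. For the pair 14 it reads
\begin{equation}
4\bar I(Q-A_{14})=I(\uparrow\uparrow\downarrow\downarrow)+I(\uparrow\downarrow\uparrow\downarrow)-I(\uparrow\downarrow\uparrow\uparrow)-I(\uparrow\uparrow\downarrow\uparrow)\le0 .
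\end{equation}
By Eq.~(\ref{coeff}), a single forward history with $Q>0$ violates this exactly when $1-2P<p_2p_3$. Any nonzero mixing is therefore detected when the inner layers are thick enough. Four is the smallest number of layers for which the currents prove that spin flips occur.

We next determine the size of $P$. We take a forward model in which the central flip probability is the same for all electrons, as it is in Ref.~\cite{source}. Everything else remains arbitrary. Let $s'=(s_1,s_2,-s_3,-s_4)$, and define
\begin{equation}
U(s)=\tfrac12[I(s)+I(s')],\qquad X(s)=\tfrac12[I(s)-I(s')].
\end{equation}
These are the first and second terms of Eq.~(\ref{forward}).

Suppose that a value $0<\mu\le1$ is compatible with the currents. Then $U+X/\mu$ is Eq.~(\ref{forward}) with $\mu$ replaced by 1, which is the current of a flip-free model with polarizations $z_i$. Conversely, suppose that $U+X/\mu$ is the current of a flip-free model. We may take this model to be forward, and inserting $S(\mu)$ in its central spacer gives back $I$. Hence $\mu$ is compatible exactly when $U+X/\mu$ is nonnegative and satisfies (\ref{crit}).

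Nonnegativity means $\mu U\ge|X|$ in every state. The conditions $A_{12},A_{34}\ge Q\ge0$ hold by Eq.~(\ref{coeff}), and the cross pairs require $A_{ij}/\mu\ge Q$. Finally, $\mu=0$ is compatible exactly when $X$ vanishes identically. We arrive at our main result. {\it The values of $P$ compatible with the measured currents are exactly those with}
\begin{equation}
\begin{gathered}
\mu_-\le1-2P\le\mu_+,\\
\mu_-=\max_s\frac{I(s)-I(s')}{I(s)+I(s')},\qquad
\mu_+=\min\Big\{1,\frac{A_{13}}{Q},\frac{A_{14}}{Q},\frac{A_{23}}{Q},\frac{A_{24}}{Q}\Big\}.
\end{gathered}
\label{range}
\end{equation}
Fractions with a vanishing denominator are omitted. Every value in the interval is realized by a model, so no analysis of these currents can narrow it without a further assumption. The lower end expresses the familiar fact that a large magnetocurrent limits the mixing. The upper end forces mixing to be present, and it requires the fourth layer.

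The width of the interval is controlled by the filters. Suppose that $Q>0$, and that $z_iz_j\ge\eta>0$ for one cross pair $ij$ and all histories. The coefficient $\bar IA_{ij}$ is the average of $s_is_jX$ over the states. Since $|X|\le\mu_-U$ and the average of $U$ is $\bar I$, we have $\mu_-\ge A_{ij}\ge\eta\mu$. For the complementary cross pair $kl$, Eq.~(\ref{coeff}) gives $\mu Q\ge\eta A_{kl}$. Therefore
\begin{equation}
\eta\mu\le\mu_-\le\mu\le\mu_+\le\mu/\eta .
\label{width}
\end{equation}
For the inner pair, $\eta$ is the smallest value of $p_2p_3$. By Eq.~(\ref{bulk}), $1-\eta$ then falls exponentially with the thickness of the inner layers. The outer layers may be weak filters and may mix the spins strongly. One does not need to know $\eta$ in order to use Eq.~(\ref{range}), since it only predicts how narrow the measured interval will be.

As an illustration, take $l_M=4$ nm and $l_m=1$ nm, which are of the size reported for NiFe \cite{Vlutters,review}. Let the inner layers be 6 nm thick, with the flips in the spacers. Then $p\ge\tanh2.25$, since oblique paths only increase $p$, and we may take $\eta=0.956$. If the mixing follows Eq.~(\ref{mimic}), the currents at 300 K confine it to $0.25<P<0.28$. If there is no mixing, they confine it to $P\le0.022$.

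The polarization follows from the same data. Averaging the current over $s_1$ and $s_4$ gives $\bar I(1+A_{23}s_2s_3)$, where $A_{23}=(1-2P)P_H^2$ and $P_H^2\equiv\langle p_2p_3\rangle$. This is Eq.~(\ref{two}) for the inner valve. When $A_{23}>0$, the exact range of $P_H^2$ is therefore $A_{23}/\mu_+\le P_H^2\le A_{23}/\mu_-$.

Now let $A_{23}$ fall by a factor $\xi$, with $0<\xi<1$, between temperatures $T_0$ and $T$. Then $\xi$ is the product of $\mu(T)/\mu(T_0)$ and $P_H^2(T)/P_H^2(T_0)$. The models at the two temperatures can be chosen independently, so the exact range of the first factor is
\begin{equation}
\frac{\mu_-(T)}{\mu_+(T_0)}\le\frac{\mu(T)}{\mu(T_0)}\le\frac{\mu_+(T)}{\mu_-(T_0)} .
\label{ratio}
\end{equation}
This gives a complete test of the proposal of Ref.~\cite{source}. If the whole interval lies above $\sqrt\xi$, polarization causes more than half of the fall of $\ln A_{23}$. If it lies below $\sqrt\xi$, mixing does. If it contains $\sqrt\xi$, the currents do not decide, and stronger filters are needed.

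If one also assumes that all electrons have the same $z_i$, the intervals can be replaced by equalities. For $A_{14},Q>0$, Eq.~(\ref{coeff}) gives at any thickness
\begin{equation}
(1-2P)^2=\frac{A_{14}A_{23}}{Q},\qquad P_H^4=\frac{A_{23}\,Q}{A_{14}} .
\label{tetrad}
\end{equation}
The relations $Q=A_{12}A_{34}$ and $A_{13}A_{24}=A_{14}A_{23}$ are necessary checks on this extra assumption.

We now go in the opposite direction and let $P$ depend on the history, for instance through the energy. We regard layers 1, 2 and layers 3, 4 as the two halves of a spin valve, with $I^P=I(\uparrow\uparrow\uparrow\uparrow)$ and $I^{AP}=I(\uparrow\uparrow\downarrow\downarrow)$. By Eq.~(\ref{forward}), the central mixing lowers $I^P$ and raises $I^{AP}$ by the same amount
\begin{equation}
\Delta=\bar I\,\langle(1-\mu)(z_1+z_2)(z_3+z_4)\rangle .
\end{equation}
The measure used in Ref.~\cite{source} is $R=\Delta/(I^P+\Delta)$. For a cross pair we have
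\[
Q-A_{ij}\le\langle(1-\mu)z_1z_2z_3z_4\rangle\le\Delta/(4\bar I),
\]
where the last step uses $z_1+z_2\ge2z_1z_2$ and $z_3+z_4\ge2z_3z_4$. Also $I^{AP}-\Delta$ is a current, and is nonnegative. Thus
\begin{equation}
W\le\Delta\le I^{AP},\qquad
\frac{W}{I^P+W}\le R\le\frac{I^{AP}}{I^P+I^{AP}},
\label{Drange}
\end{equation}
with $W=4\bar I\max\{0,\,Q-A_{13},\,Q-A_{14},\,Q-A_{23},\,Q-A_{24}\}$.

{\it These ranges are also exact.} For the lower end, consider the history with all $z_i=1$ and $\mu=0$, whose current is $D=(1+s_1s_2)(1+s_3s_4)$. Give it the weight $W/4$, so that it contributes $W$ to $\Delta$. The remainder $I-WD/4$ is nonnegative, because $D$ vanishes except in the $P$ and $AP$ states, where $D=4$ and $I^P\ge I^{AP}\ge W$. The subtraction lowers $\bar IQ$, $\bar IA_{12}$ and $\bar IA_{34}$ by $W/4$, and leaves the cross terms unchanged. By the definition of $W$, the remainder is either zero or satisfies (\ref{crit}). It can therefore be produced without flips, and then $\Delta=W$.

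For the upper end, note that Eq.~(\ref{forward}) is linear in each $z_i$ and in $\mu$. Every history can thus be replaced by a mixture of histories in which these five numbers are 0 or 1. If $z_1=z_2=0$ in one of them, we set $z_2=1$ and $\mu=0$, which does not change its current. We treat $z_3=z_4=0$ in the same way. Every history now has an ideal filter on each side of the center, so its anti-parallel current would vanish at $\mu=1$. Hence $\Delta=I^{AP}$. Mixtures of the two extreme models give all intermediate values.

Finally, we allow flips which are asymmetric, as in spontaneous spin wave emission, or which deflect the electron or change its energy. Multiple reflections are allowed as well. Let $f(s)$ be the current of electrons which keep spin up throughout the base, and let $J(s)\ge0$ be the current of those which flip at least once. By spin reversal symmetry,
\begin{equation}
I(s)=f(s)+f(-s)+J(s).
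\end{equation}
We assume only that $f$ does not decrease when a layer is switched from down to up. Some such condition is needed, since $f=I/2$ would otherwise fit any data. We then have $f(\uparrow\uparrow\downarrow\downarrow)\le f(\uparrow\uparrow\downarrow\uparrow)\le I(\uparrow\uparrow\downarrow\uparrow)$, and three similar inequalities. Together they give
\begin{equation}
\begin{split}
J(\uparrow\uparrow\downarrow\downarrow)\ge I(\uparrow\uparrow\downarrow\downarrow)
&-\min\{I(\uparrow\uparrow\downarrow\uparrow),I(\uparrow\uparrow\uparrow\downarrow)\}\\
&-\min\{I(\uparrow\downarrow\uparrow\uparrow),I(\downarrow\uparrow\uparrow\uparrow)\}.
\end{split}
\label{robust}
\end{equation}
For ideal filters with flips only in the central spacer, the subtracted currents vanish and this is an equality.

The assumption on $f$ holds path by path if unflipped electrons move independently of their spin and the total removal rate, flips included, is larger for the minority spin. It also holds with spin dependent backscattering in a two-stream description. Let $\alpha(x)$ and $\beta(x)$ be the removal and backscattering rates, both at least as large for the minority spin. The sum $\Sigma$ and the difference $j$ of the forward and backward fluxes obey $\Sigma'=-(\alpha+2\beta)j$ and $j'=-\alpha\Sigma$. We integrate backward from the collector at fixed collected flux, starting from positive $\Sigma$ and $j$. Both are then nondecreasing functions of $\alpha$ and $\beta$. So is the incident flux $(\Sigma+j)/2$, and the transmission cannot increase with either rate.

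In conclusion, we have determined what the collector currents of a spin-valve transistor imply about spin mixing when the distribution of the hot electrons is unknown. Two or three ferromagnetic layers always admit a flip-free explanation. Four layers admit one exactly when Eq.~(\ref{crit}) holds, and they give the exact ranges of the flip probability, the polarization and their shares in the temperature dependence. We do not claim to know which mechanism dominates in existing devices. The ranges assume forward transport, and all our results treat the electrons as incoherent and neglect spin-orbit coupling. The measurement requires four independently switchable layers, and it pays for thicker filters with a smaller current. Under these conditions, eight currents at each of two temperatures test the explanations of Refs.~\cite{finite} and \cite{source} against each other without any trial form for $P(T)$ or $P_H(T)$.

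\end{document}
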